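\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{A1}{\sc Assumption A1}
\newtheorem*{A2}{\sc Assumption A2}
\newtheorem*{A3}{\sc Assumption A3}
\newtheorem*{A4}{\sc Assumption A4}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ut}{\widetilde U}
\newcommand{\Sh}{\widehat\Sigma}
\newcommand{\Wh}{\widehat W}
\DeclareMathOperator{\tr}{tr}

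\begin{document}

\title[Exact Criterion for the Almost Sure Invariance Principle]
{An Exact Criterion for the Almost Sure Invariance Principle for Random Walk in Dynamic Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random walk on $\R^d$ whose environment is stationary in space and i.i.d.\ in time. With no further assumption, we find a necessary and sufficient condition for the quenched invariance principle with deterministic centering, and we describe what happens when it fails. For bounded steps the condition is that the variance of the quenched mean be $o(n/\log\log n)$. As a consequence, the spatial mixing rate $|x|^{-p}$, $p>26$, of Joseph and Rassoul-Agha can be relaxed to $o(1/\log\log|x|)$, but not to $O(1/\log\log|x|)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

When the environment of a random walk is sampled anew at each time step, averaging over it produces a walk with i.i.d.\ increments, to which Donsker's theorem applies. Whether the same Brownian limit is seen in almost every fixed environment depends on the spatial correlations. This paper determines exactly when it is. We work with the model of Joseph and Rassoul-Agha \cite{JR}, which we now recall.

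An {\sl environment} is a family $\w=(\w_{n,x})_{n\in\Z_+,x\in\R^d}$ of probability measures on $\R^d$, and $\w_{n,\cdot}$ is its $n$-th {\sl level}. The shifts are $T^{m,y}\w=(\w_{m+n,y+x})_{n,x}$. As usual, the levels take values in a measurable space on which spatial translations act jointly measurably. Under the {\sl quenched measure} $P_0^\w$, the walk is the Markov chain with $X_0=0$ and
\[P_0^\w\{X_{n+1}-X_n\in A\,|\,X_0,\dots,X_n\}=\w_{n,X_n}(A).\]
The environment has a law $\P$, which is always assumed to be shift invariant. The {\sl joint measure} is $P_0=\P(d\w)P_0^\w$, and the three expectations are $E_0^\w$, $\E$, and $E_0$. All our arguments apply unchanged with $\Z^d$ in place of $\R^d$. We write $\|\cdot\|$ for the operator norm of a matrix and for the supremum norm of a path. Symmetric matrices are ordered as quadratic forms. Constants $C$ and $c$ may vary between occurrences.

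The first of the four assumptions of \cite{JR} is the only one our criterion needs.

\begin{A1}
The levels are independent and identically distributed.
\end{A1}

\begin{A2}
$E_0[|X_1|^2]<\infty$.
\end{A2}

Under A2, let $v$ and $\cD$ be the mean and covariance matrix of $X_1$ under $P_0$, and let $W$ be a Brownian motion with covariance matrix $\cD$. Set
\begin{gather*}
\xi_k=X_{k+1}-X_k-v,\qquad m_n=E_0^\w[X_n]-nv,\\
B_\e(t)=\sqrt\e\,(X_{[t/\e]}-[t/\e]v),\qquad M_\e(t)=\sqrt\e\,m_{[t/\e]},\qquad \widetilde B_\e=B_\e-M_\e.
\end{gather*}
With or without A2, we say that the {\sl quenched invariance principle} holds if, for some $v\in\R^d$ and $\P$-a.e.\ $\w$, the law of $B_\e$ under $P_0^\w$ converges weakly as $\e\to0$ to that of a possibly degenerate Brownian motion. We take $t\in[0,1]$ and use the Skorohod topology. By scaling, such convergence on $[0,1]$ is equivalent to convergence on $[0,\infty)$.

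Let $\psi(x)\in[0,\infty]$ be the least constant such that, for all measurable $A$ and $B$,
\[\big|\P\{\w_{0,0}\in A,\,\w_{0,x}\in B\}-\P\{\w_{0,0}\in A\}\P\{\w_{0,x}\in B\}\big|
\le\psi(x)\,\P\{\w_{0,0}\in A\}\P\{\w_{0,x}\in B\}.\]

\begin{A3}
$\psi(x)\le C|x|^{-p}$ for some $p>26$.
\end{A3}

\begin{A4}
With positive probability, $\w_{0,0}$ is not a point mass.
\end{A4}

The main theorem of \cite{JR} says that under A1 and A3, and apart from the trivial case of constant $X_1$, the quenched invariance principle is equivalent to A2 and A4 together.

To state a criterion free of mixing assumptions, let
\[\mathbf V(n)=\E[m_nm_n^T]\quad\text{and}\quad V(n)=\tr\mathbf V(n)=\E[|m_n|^2].\]
Let $\Sigma_j$ be the covariance matrix, under $\P$, of
\[2^{-j/2}E_0^\w\Big[\sum_{k<2^j}\xi_k\one\{|\xi_k|\le2^{j/2}\}\Big].\]
For bounded steps and large $j$ this is just $2^{-j}\mathbf V(2^j)$. For a nonnegative sequence $(x_j)$ define
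\[L(x_j)=\inf\Big\{c>0:\sum_je^{-c/x_j}<\infty\Big\},\]
with $e^{-c/0}=0$ and $\inf\varnothing=\infty$. Finally, let
\[\Lambda=L(\|\Sigma_j\|)\in[0,\infty].\]
Our main result is the following.

\begin{theorem}\label{main}
Assume A1. The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] The quenched invariance principle holds.
\item[{\rm(b)}] For some $v\in\R^d$, the law of $(X_n-nv)/\sqrt n$ under $P_0^\w$ converges weakly with positive $\P$-probability.
\item[{\rm(c)}] A2 holds and $n^{-1/2}\max_{k\le n}|m_k|\to0$, $\P$-a.s.
\item[{\rm(d)}] A2 holds and $\Lambda=0$, that is, $\sum_j\exp(-c/\|\Sigma_j\|)<\infty$ for every $c>0$.
\end{itemize}
In this case $v=E_0[X_1]$, and for $\P$-a.e.\ $\w$ both $B_\e$ and $\widetilde B_\e$ converge in law to $W$.

Moreover, under A2,
\begin{equation}\label{LV}
\Lambda\le\limsup_{n\to\infty}\frac{\|\mathbf V(n)\|\log\log n}{n},
\end{equation}
with equality if
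\begin{equation}\label{llmom}
E_0\big[|X_1|^2\log\log(3+|X_1|)\big]<\infty.
\end{equation}
Thus $V(n)=o(n/\log\log n)$ is sufficient for the quenched invariance principle under A2, and it is necessary and sufficient under \eqref{llmom}.
\end{theorem}

Example \ref{trunc} shows that the truncation in the definition of $\Sigma_j$ cannot be omitted when only A2 is assumed.

We can also say how the invariance principle fails. Let $W_j$ be independent Brownian motions on $[0,1]$ with covariance matrices $\Sigma_j$, and let
\[\cC=\Big\{f\in C([0,1],\R^d):\sum_jP\{\|W_j-f\|<\delta\}=\infty\text{ for all }\delta>0\Big\}.\]

\begin{theorem}\label{limits}
Assume A1 and A2. Then, $\P$-a.s.,
\begin{equation}\label{lil}
\limsup_{n\to\infty}\frac{|E_0^\w[X_n]-nv|}{\sqrt n}=\sqrt{2\Lambda}.
\end{equation}
\begin{itemize}
\item[{\rm(a)}] If $\Lambda<\infty$, then for $\P$-a.e.\ $\w$ the quenched laws of $B_\e$ are tight as $\e\to0$, and their limit points are exactly the laws of $W+f$, $f\in\cC$. Every $f\in\cC$ is absolutely continuous, with $f(0)=0$ and $\int_0^1|f'|^2\le2\Lambda$. When $d=1$, every such function belongs to $\cC$.
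\item[{\rm(b)}] If $\Lambda=\infty$, then for $\P$-a.e.\ $\w$ the quenched laws of $(X_n-nv)/\sqrt n$ are not tight.
\end{itemize}
\end{theorem}

The criterion gives the optimal form of A3. Denote the centered local drift and its covariance function by
\[g(\w)=E_0^\w[X_1]-v\quad\text{and}\quad\phi(x)=\E[g(\w)\cdot g(T^{0,x}\w)].\]

\begin{theorem}\label{mixing}
{\rm(a)} The quenched invariance principle holds under A1, A2, A4, and
\begin{equation}\label{cov}
\limsup_{|x|\to\infty}\phi(x)\log\log|x|\le0.
\end{equation}

{\rm(b)} Assume A1, that $X_1$ is not $P_0$-a.s.\ constant, and that $\psi(x)=o(1/\log\log|x|)$. Then the quenched invariance principle holds if and only if A2 and A4 do.

{\rm(c)} For every $d\ge1$ and $\gamma>0$ there is a uniformly elliptic environment with nearest-neighbor steps that satisfies A1, A2, A4, and $\psi(x)\sim\gamma/\log\log|x|$, and for which the quenched invariance principle fails.
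\end{theorem}

In the simplest lattice case the exact criterion can be read off from $\phi$ alone.

\begin{theorem}\label{oned}
Consider a walk on $\Z$ with steps $\pm1$, and assume A1 and A4. The quenched invariance principle holds if and only if, as $r\to\infty$,
\begin{equation}\label{fejer}
a(r):=\frac1{r^2}\sum_{x,y=1}^r\big(\phi(2x-2y)+\phi(2x-2y)^2\big)=o\Big(\frac1{\log\log r}\Big).
\end{equation}
\end{theorem}

\begin{remark}
By Wiener's lemma, \eqref{fejer} fails whenever the spectral measure of $\phi$ has an atom. So spatial ergodicity of the levels cannot replace A3.
\end{remark}

Let us compare with earlier work. For product environments on $\Z^d$, the quenched central limit theorem was proved by Fourier methods in \cite{BMP04}, and the invariance principle under A2 and A4 in \cite{RS}. In continuous space, \cite{BMP09} treats small perturbations with exponential mixing, and \cite{JR} removes the smallness and assumes A3. Finer asymptotics have since been obtained for flows with compactly supported covariance \cite{DG} and under decay of correlations of all orders \cite{DP}.

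The proofs in \cite{RS,JR} use martingale approximation for the environment seen from the particle and need $V(n)=O(n^\eta)$ with $\eta<1$. The weakest growth condition of this kind that we know comes from Cuny and Merlev\`ede \cite{CM}, who prove a quenched invariance principle for stationary sequences under the Maxwell--Woodroofe condition. Here that condition reads $\sum_nn^{-3/2}V(n)^{1/2}<\infty$. Since $V(n)/n$ is nonincreasing (Lemma \ref{mono}), it forces $V(n)=o(n/(\log n)^2)$.

Several ingredients below have precedents. Summable estimates along geometric times, with the environment revealed level by level, appear in the concentration approach of \cite{BS,BZ}. Series like the one defining $\Lambda$ go back to Prokhorov's criterion for the strong law \cite{Pr}. With truncated covariances they describe cluster sets of i.i.d.\ sums \cite{EL,EK}. A description of quenched limit laws by a Strassen set was given for random walk in random scenery in \cite{GHS}.

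The main tool here is an approximation of the quenched mean by an i.i.d.\ sum. Cut $[0,n)$ into blocks of length $\ell$. Under $P_0$ the vectors $m_\ell(T^{i\ell,X_{i\ell}}\w)$ are i.i.d., and the quenched expectation of their sum is $m_n$. Hence
\[\frac1nE_0\Big[\Big|\sum_{i<n/\ell}m_\ell(T^{i\ell,X_{i\ell}}\w)-m_n\Big|^2\Big]=\frac{V(\ell)}\ell-\frac{V(n)}n.\]
The right-hand side telescopes over dyadic scales. It is therefore very small at most scales, however slowly $V(n)/n$ decays.

Section \ref{blocks} makes this precise for truncated steps. Section \ref{mean} finds the limit points of the quenched mean. Section \ref{fluct} treats the fluctuations around it and proves Theorems \ref{main} and \ref{limits}. Section \ref{var} proves Theorems \ref{mixing} and \ref{oned}.

\section{Construction of the blocks}\label{blocks}

We assume A1 and A2 until the proof of Theorem \ref{main}. Let $\cG_n$ be the $\sigma$-algebra generated by the levels $0,\dots,n-1$, and let $\cF_n=\cG_n\vee\sigma(X_0,\dots,X_n)$. The first $n$ steps use only these levels, so the remaining levels are independent of $\cF_n$ under $P_0$. Fubini's theorem and shift invariance give the following restart property:
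\begin{equation}\label{restart}
\begin{gathered}
\big(T^{n,X_n}\w,(\xi_{n+k})_{k\ge0}\big)\text{ is independent of }\cF_n\text{ under }P_0,\\
\text{and its law does not depend on }n.
\end{gathered}
\end{equation}

We will use Burkholder's form of Rosenthal's inequality \cite[Theorem 21.1]{Bu}. If $d_i$ is $\cH_{i+1}$-measurable, $E[d_i\,|\,\cH_i]=0$, and $q\ge2$, then
\begin{equation}\label{burk}
E\Big[\max_k\Big|\sum_{i<k}d_i\Big|^q\Big]\le C_qE\Big[\Big(\sum_iE[|d_i|^2\,|\,\cH_i]\Big)^{q/2}\Big]+C_q\sum_iE[|d_i|^q].
\end{equation}
Call a sequence of random variables $R_j$ {\sl negligible} if $\sum_jE_0[|R_j|^q]<\infty$ for some $q\ge1$. In that case $R_j\to0$, $P_0$-a.s., and $E_0^\w[|R_j|]\to0$, $\P$-a.s.

\begin{lemma}\label{Lfacts}
Let $(x_j)$ and $(y_j)$ be nonnegative sequences.
\begin{itemize}
\item[{\rm(a)}] If $\sum y_j^2<\infty$, then $L(y_j)=0$. If $L(y_j)=0$, then $L(x_j+y_j)=L(x_j)$.
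\item[{\rm(b)}] $L(x_j)\le\limsup x_j\log j$, with equality if $(x_j)$ is nonincreasing.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $e^{-c/y}\le2y^2/c^2$, and note that for $0<\theta<1$
\[e^{-c/(x+y)}\le e^{-(1-\theta)c/x}+e^{-\theta c/y}.\]
The inequality in (b) follows by comparison with $\sum j^{-s}$, $s>1$. If $(x_j)$ is nonincreasing and $\sum e^{-c/x_j}<\infty$, then $je^{-c/x_j}\to0$, so $x_j\log j\le c$ for large $j$.
\end{proof}

Put $h_j(x)=x\one\{|x|\le2^{j/2}\}-E_0[\xi_0;|\xi_0|\le2^{j/2}]$ and $h_\infty(x)=x$. Also let
\begin{align*}
t_j&=E_0[|\xi_0|^2;|\xi_0|>2^{j/2}],\\
e_j&=2^{j/2}E_0[|\xi_0|;|\xi_0|>2^{j/2}]+2^{-j/2}E_0[|\xi_0|^3;|\xi_0|\le2^{j/2}].
\end{align*}
Summing geometric series gives $\sum_je_j\le CE_0[|\xi_0|^2]<\infty$.

For $j\le\infty$ let $Q_{k,j}(\w)=E_0^\w[h_j(\xi_k)]$. This vector is $\cG_{k+1}$-measurable, and $\E[Q_{k,j}\,|\,\cG_k]=0$ by \eqref{restart}. Thus
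\[\Sigma(\ell,j)=\frac1\ell\sum_{k<\ell}\E[Q_{k,j}Q_{k,j}^T]\]
is the covariance matrix of $\ell^{-1/2}\sum_{k<\ell}Q_{k,j}$. In particular, $\Sigma_j=\Sigma(2^j,j)$ and $\mathbf V(n)=n\Sigma(n,\infty)$. All the matrices $\Sigma(\ell,j)$ have trace at most $\tr\cD$.

\begin{lemma}\label{mono}
The following hold.
\begin{itemize}
\item[{\rm(a)}] $\Sigma(\ell,j)$ is nonincreasing in $\ell$, for every $j\le\infty$.
\item[{\rm(b)}] The matrices $\Gamma_j=\Sigma_j+10t_jI$ satisfy $0\le\Sigma(2^s,j)-\Sigma_j\le\Gamma_s-\Gamma_j$ for $s\le j$.
\item[{\rm(c)}] $-8e_jI\le2^{-j}\mathbf V(2^j)-\Sigma_j\le9t_jI$.
\end{itemize}
\end{lemma}

\begin{proof}
The Markov property gives $Q_{k+1,j}(\w)=E_0^\w[Q_{k,j}(T^{1,X_1}\w)]$. By Jensen's inequality and \eqref{restart}, $\E[(u\cdot Q_{k,j})^2]$ is nonincreasing in $k$ for each $u\in\R^d$. This proves (a).

Next, $|Q_{k,j}|\le2\cdot2^{j/2}$ and $\E[|Q_{k,j+1}-Q_{k,j}|]\le2\cdot2^{-j/2}(t_j-t_{j+1})$. Since $\|xx^T-yy^T\|\le(|x|+|y|)|x-y|$, we get
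\[\|\Sigma(\ell,j+1)-\Sigma(\ell,j)\|\le10(t_j-t_{j+1}).\]
Hence $\Sigma(2^s,j)\le\Sigma_s+10(t_s-t_j)I$. Together with (a), this proves (b).

For (c), let $Q'=Q_{k,\infty}-Q_{k,j}$ and let $u$ be a unit vector. Then
\[\E[(u\cdot Q_{k,\infty})^2]-\E[(u\cdot Q_{k,j})^2]=2\E[(u\cdot Q_{k,j})(u\cdot Q')]+\E[(u\cdot Q')^2].\]
The last term lies in $[0,t_j]$. The cross term has absolute value at most $8\cdot2^{j/2}E_0[|\xi_0|;|\xi_0|>2^{j/2}]\le8\min(e_j,t_j)$. Average over $k<2^j$.
\end{proof}

We now choose the number of blocks at scale $2^j$. By Lemma \ref{mono}(b), the numbers $\delta_i=\tr(\Gamma_i-\Gamma_{i+1})$ are nonnegative and summable. Define
\[b_j=(j+1)^{-2}+e_j+\sum_{i<j}\frac{\delta_i}{(j-i)^2}\quad\text{and}\quad k_j=\lceil2\log_2(1/b_j)\rceil.\]
Then $\sum b_j<\infty$, $k_j\to\infty$, and $k_j=O(\log j)$. From now on $j$ is large enough that $b_j\le1/2$ and $k_j\le j$. Suppressing $j$ where convenient, set
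\[K=2^{k_j},\quad\ell=2^j/K,\quad\Sh_j=\Sigma(\ell,j),\quad\lambda_j=\|\Sh_j\|,\quad\rho_j=\tr(\Sh_j-\Sigma_j).\]
We have $K^{-1/2}\le b_j$. By Lemma \ref{mono}(b), $\Sh_j\ge\Sigma_j$ and
\begin{equation}\label{rho}
\rho_j\le\sum_{i=j-k_j}^{j-1}\delta_i\le k_j^2b_j\le Cb_j\log^2(1/b_j).
\end{equation}
Since $\|\Sigma_j\|\le\lambda_j\le\|\Sigma_j\|+\rho_j$, this and Lemma \ref{Lfacts} give
\begin{equation}\label{lambda}
\sum_j\rho_j^2<\infty\quad\text{and}\quad L(\lambda_j)=\Lambda.
\end{equation}

For $0\le i<K$ define
\[U_i=2^{-j/2}\sum_{k=i\ell}^{(i+1)\ell-1}h_j(\xi_k),\qquad A_i=E_0^\w[U_i\,|\,X_0,\dots,X_{i\ell}],\qquad\Delta_i=E_0^\w[U_i].\]
The corresponding partial sum processes on $[0,1]$ are
\[\beta_j(t)=\sum_{i<[Kt]}U_i,\qquad\alpha_j(t)=\sum_{i<[Kt]}A_i,\qquad\mu_j(t)=\sum_{i<[Kt]}\Delta_i.\]
Note that $A_i=A_0(T^{i\ell,X_{i\ell}}\w)$. By \eqref{restart}, the pairs $(U_i,A_i)$ are identically distributed and centered under $P_0$, and $(U_i,A_i)$ is $\cF_{(i+1)\ell}$-measurable and independent of $\cF_{i\ell}$. The covariance matrix of $A_i$ is $\Sh_j/K$. That of $U_i$ is $\cD_j/K$, where $\cD_j=E_0[h_j(\xi_0)h_j(\xi_0)^T]\to\cD$.

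An array $H_i=H_{j,i}$ of complex vectors or matrices is {\sl admissible} if $H_i$ is $\cF_{i\ell}$-measurable and bounded by a constant independent of $i$ and $j$.

\begin{lemma}\label{blockfacts}
The following hold.
\begin{itemize}
\item[{\rm(a)}] For $q\ge3$, $\sum_iE_0[|U_i|^q+|A_i|^q+|\Delta_i|^q]\le C_qb_j$.
\item[{\rm(b)}] $\P$-a.s., $E_0^\w[\|B_{2^{-j}}-\beta_j\|]\to0$, and hence $\|M_{2^{-j}}-\mu_j\|\to0$.
\item[{\rm(c)}] Under $P_0$, the $A_i-\Delta_i$ are martingale differences for $(\cF_{i\ell})$, with
\[\sum_iE_0[|A_i-\Delta_i|^2]=\rho_j\quad\text{and}\quad\sum_iE_0[|A_i-\Delta_i|^2\,|\,\cF_{i\ell}]\le4d\lambda_j.\]
\item[{\rm(d)}] $\P$-a.s., $\sum_i|\Delta_i|^2\le d\lambda_j+o(1)$. For each admissible array of matrices $\Xi_i$,
\[E_0^\w\Big[\sum_i\big(U_i^T\Xi_iU_i-K^{-1}\tr(\Xi_i\cD)\big)\Big]\to0,\quad\P\text{-a.s.}\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $U_i^*$ be the largest norm of a partial sum of the normalized sum defining $U_i$. By \eqref{burk} and $|h_j|\le2\cdot2^{j/2}$,
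\[KE_0[(U_i^*)^q]\le CK^{1-q/2}+C2^{-j/2}E_0[|h_j(\xi_0)|^3]\le Cb_j.\]
Jensen's inequality now gives (a). For (b), write
\[\|B_{2^{-j}}-\beta_j\|\le\max_iU_i^*+2^{-j/2}\sum_{k<2^j}|\xi_k-h_j(\xi_k)|.\]
The first term has third moment at most $Cb_j$ and the second has mean at most $2e_j$. Both are negligible.

For (c), note that $\Delta_i=E_0^\w[A_i]$ is a $\cG_{(i+1)\ell}$-measurable function of $\w$. Conditioning it on $\cF_{i\ell}$ or on $\cG_{i\ell}$ amounts to integrating out the same levels. Hence $E_0[\Delta_i\,|\,\cF_{i\ell}]=E_0[A_i\,|\,\cG_{i\ell}]=0$, and
\[E_0[|\Delta_i|^2\,|\,\cF_{i\ell}]\le E_0[|A_i|^2\,|\,\cG_{i\ell}]=\tr\Sh_j/K.\]
This gives the martingale property and the inequality. As $E_0[A_i\cdot\Delta_i]=\E[|\Delta_i|^2]$,
\[\sum_iE_0[|A_i-\Delta_i|^2]=\sum_iE_0[|A_i|^2]-\sum_i\E[|\Delta_i|^2]=\tr\Sh_j-\tr\Sigma_j.\]

For (d), both $\sum_i|A_i|^2-\tr\Sh_j$ and $\sum_i(U_i^T\Xi_iU_i-K^{-1}\tr(\Xi_i\cD_j))$ are sums of martingale differences under $P_0$. By (a) their second moments are at most $Cb_j$, so they are negligible. Now use $|\Delta_i|^2\le E_0^\w[|A_i|^2]$ and $\cD_j\to\cD$.
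\end{proof}

We do not know that $\rho_j$ is summable. When $\Lambda<\infty$, sixth moments absorb the logarithm in \eqref{rho}.

\begin{proposition}\label{key}
Suppose $\Lambda<\infty$. For each admissible array of vectors $H_i$, the sequence $\max_{k\le K}|\sum_{i<k}H_i\cdot(A_i-\Delta_i)|$ is negligible. In particular, so is $\|\alpha_j-\mu_j\|$.
\end{proposition}

\begin{proof}
By Lemma \ref{blockfacts}(c), the sum of the conditional variances is at most $C\lambda_j$ and has mean at most $C\rho_j$. By \eqref{burk} and Lemma \ref{blockfacts}(a), the sixth moment of the maximum is at most $C(\lambda_j^2\rho_j+b_j)$.

Fix $c>\Lambda$. If $b_j\le e^{-2c/\lambda_j}$, then \eqref{rho} gives $\lambda_j^2\rho_j\le Cb_j^{1/2}\le Ce^{-c/\lambda_j}$. Otherwise $\lambda_j\log(1/b_j)\le2c$, and \eqref{rho} gives $\lambda_j^2\rho_j\le Cb_j$. By \eqref{lambda}, $\sum_j\lambda_j^2\rho_j<\infty$.
\end{proof}

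\section{Limit points of the quenched mean}\label{mean}

We compare $\alpha_j$ with a Brownian motion. Let $\Wh_j=W_j+W_j'$, where the $W_j'$ are further independent Brownian motions with covariance matrices $\Sh_j-\Sigma_j$. Since $\sum_jE[\|W_j'\|^4]\le C\sum_j\rho_j^2<\infty$, we have $\|\Wh_j-W_j\|\to0$ almost surely.

For a path $f$ and $r\ge1$, let $D_rf$ be the vector of its increments over the $2^r$ dyadic intervals of length $2^{-r}$. Let $F$ be a $C^2$ function with Lipschitz second derivatives. Then, once $k_j\ge r$,
\begin{equation}\label{lind}
\big|E_0[F(D_r\alpha_j)]-E[F(D_r\Wh_j)]\big|\le C_Fb_j.
\end{equation}
This is Lindeberg's argument. Replace the independent vectors $A_i$, one at a time, by centered Gaussian vectors with the same covariance. By Taylor's formula each replacement costs at most $C_F(E_0[|A_i|^3]+K^{-3/2})$, and Lemma \ref{blockfacts}(a) applies.

We also use a consequence of the two Borel--Cantelli lemmas, applied to a countable base. Suppose a sequence $Z_j$ of random elements of a separable metric space splits into finitely many subsequences, each with independent terms. Then its set of limit points is almost surely
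\begin{equation}\label{BC}
\Big\{z:\sum_jP\{Z_j\in O\}=\infty\text{ for every neighborhood }O\text{ of }z\Big\}.
\end{equation}
In particular, $\cC$ is almost surely the set of limit points of $(W_j)$ and of $(\Wh_j)$.

\begin{proposition}\label{cluster}
Suppose $\Lambda<\infty$. For $\P$-a.e.\ $\w$, every subsequence of $(M_{2^{-j}})$ has a uniformly convergent subsequence, and the set of limits is $\cC$. The set $\cC$ has the properties stated in Theorem \ref{limits}{\rm(a)}, and $\max_{f\in\cC}|f(1)|=\sqrt{2\Lambda}$.
\end{proposition}

\begin{proof}
By Lemma \ref{blockfacts}(b) and Proposition \ref{key}, it is enough to prove the first assertion $P_0$-a.s.\ for $(\alpha_j)$.

Fix a dyadic interval $[a,b]$ and a unit vector $u$, and let $x=\sqrt{2(\Lambda+1)(b-a)}$. The function $y\mapsto(y-x)_+^3$ is convex and has a Lipschitz second derivative. Doob's inequality, \eqref{lind}, and the Gaussian tail bound give
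\begin{align*}
P_0\Big\{\sup_{a\le t\le b}u\cdot(\alpha_j(t)-\alpha_j(a))\ge2x\Big\}
&\le x^{-3}E_0\big[(u\cdot(\alpha_j(b)-\alpha_j(a))-x)_+^3\big]\\
&\le Cx^{-3}\big(e^{-(\Lambda+1)/\lambda_j}+b_j\big).
\end{align*}
This is summable in $j$. Let $u$ run over the coordinate vectors and their negatives. We find that almost surely, for every dyadic interval, the oscillation of $\alpha_j$ on it is eventually at most $C\sqrt{b-a}$, with $C$ depending only on $d$ and $\Lambda$. The same argument applies to $\Wh_j$. Both sequences start at $0$, so both are relatively compact for uniform convergence. Their limit points are continuous and obey the same oscillation bounds.

Let $\cC'$ be the set of limit points of $(\alpha_j)$, and let $D_r'f$ be $D_rf$ with the first increment deleted. The vector $D_r'\alpha_j$ is $\cF_{2^j}$-measurable and independent of $\cF_{2^{j-r}}$. These vectors are therefore independent along each residue class modulo $r$. By \eqref{lind}, applied to smooth bump functions, the set \eqref{BC} is the same for $D_r'\alpha_j$ and $D_r'\Wh_j$. Relative compactness then gives $D_r'\cC'=D_r'\cC$ for all $r$, almost surely. If $f\in\cC$, $\tilde f\in\cC'$, and $D_r'f=D_r'\tilde f$, the oscillation bounds imply $\|f-\tilde f\|\le C2^{-r/2}$. Both sets are closed, so $\cC'=\cC$.

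It remains to examine $\cC$. Put $s_j=\|\Sigma_j\|$, which tends to $0$. The variable $2^r|D_rW_j|^2$ is stochastically dominated by $s_j$ times a chi-square variable with $d2^r$ degrees of freedom. The variable $|W_j(1)|^2$ dominates $s_j$ times one with a single degree of freedom. Every chi-square variable has tail $e^{-(1+o(1))y/2}$ as $y\to\infty$. By Borel--Cantelli, almost surely,
\[\limsup_j2^r|D_rW_j|^2\le2\Lambda\le\limsup_j|W_j(1)|^2.\]
So each $f\in\cC$ satisfies $2^r|D_rf|^2\le2\Lambda$ for all $r$. This means that $f$ is absolutely continuous and $\int_0^1|f'|^2\le2\Lambda$. It also follows that $\max_\cC|f(1)|^2=2\Lambda$.

Finally, let $d=1$, $f(0)=0$, and $0<\int_0^1|f'|^2<2\Lambda$. The Cameron--Martin formula and symmetry give
\[P\{\|W_j-f\|<\delta\}\ge\exp\Big(-\frac1{2s_j}\int_0^1|f'|^2\Big)P\{\|W_j\|<\delta\}.\]
The last probability tends to $1$, so $f\in\cC$. As $\cC$ is closed and nonempty, it is the whole ball.
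\end{proof}

When $\Lambda=\infty$, Proposition \ref{key} is not available. We restrict instead to a set of scales on which $\rho_j$ is summable.

\begin{proposition}\label{infinite}
Suppose $\Lambda=\infty$. For $\P$-a.e.\ $\w$ and every integer $x\ge1$, there are infinitely many $n$ with
\[|m_n|\ge x\sqrt n/3\quad\text{and}\quad E_0^\w[|X_n-nv-m_n|]\le3\sqrt{n\tr\cD}.\]
\end{proposition}

\begin{proof}
Fix $x$. The vectors $\zeta_j=\alpha_j(1)-\alpha_j(1/2)$ are independent under $P_0$. A standard normal variable $N$ satisfies $P\{|N|\ge y\}\ge ce^{-y^2}$ for all $y\ge0$. Thus, with $p_j=e^{-8x^2/\lambda_j}$, \eqref{lind} gives
\begin{equation}\label{lower}
P_0\{|\zeta_j|>x\}\ge P\{|\Wh_j(1/2)|\ge2x\}-Cb_j\ge cp_j-Cb_j.
\end{equation}

By \eqref{lambda}, $\sum p_j^4=\infty$ and $\sum\rho_j^2<\infty$. So $\sum p_j$ diverges over $J_0=\{j:p_j>\sqrt{\rho_j}\}$. Choose disjoint finite sets $J_1,J_2,\ldots\subset J_0$ such that $1\le\sum_{J_s}p_j\le2$ and $\sqrt{\rho_j}\le2^{-s}$ on $J_s$. Then $\rho_j\le2^{-s}p_j$ on $J_s$. Hence $J=\bigcup_{s\ge1}J_s$ satisfies
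\[\sum_{j\in J}p_j=\infty\quad\text{and}\quad\sum_{j\in J}\rho_j<\infty.\]

By Doob's inequality and Lemma \ref{blockfacts}(c), $E_0[\|\alpha_j-\mu_j\|^2]\le4\rho_j$. So $\|\alpha_j-\mu_j\|$ is negligible along $J$. By \eqref{lower}, the second Borel--Cantelli lemma, and Lemma \ref{blockfacts}(b),
\[\limsup_{j\in J}2^{-j/2}|m_{2^j}-m_{2^{j-1}}|\ge x,\quad\P\text{-a.s.}\]
Under $P_0^\w$ the $U_i-A_i$ are martingale differences. Doob's inequality and Lemma \ref{blockfacts}(d) give
\[E_0^\w[\|\beta_j-\alpha_j\|^2]\le4\sum_iE_0^\w[|U_i|^2]\to4\tr\cD.\]
Therefore $\limsup_{j\in J}E_0^\w[\|\widetilde B_{2^{-j}}\|]\le2\sqrt{\tr\cD}$, $\P$-a.s. Since $\cD\ne0$, the claim holds with $n=2^j$ or $n=2^{j-1}$ for infinitely many $j\in J$.
\end{proof}

\section{Fluctuations around the quenched mean}\label{fluct}

\begin{proposition}\label{centered}
Suppose $\Lambda<\infty$. For $\P$-a.e.\ $\w$, the law of $\widetilde B_{2^{-j}}$ under $P_0^\w$ converges weakly to that of $W$.
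\end{proposition}

By Lemma \ref{blockfacts}(b) we may work with $\beta_j-\mu_j$, whose increments are $\Ut_i=U_i-\Delta_i$. The next lemma plays the role of It\^o's formula.

\begin{lemma}\label{ito}
Suppose $\Lambda<\infty$. For each $j$ let $Z_0,\dots,Z_K$ be random variables with
\[Z_{i+1}-Z_i=H_i\cdot\Ut_i+\Ut_i^T\Xi_i\Ut_i-K^{-1}\tr(\Xi_i\cD)+R_i,\]
where $(H_i)$ and $(\Xi_i)$ are admissible and $|R_i|\le C(|\Ut_i|^3+K^{-3/2})$. Then $E_0^\w[Z_K-Z_0]\to0$, $\P$-a.s.
\end{lemma}

\begin{proof}
Given $\w$, the vector $H_i$ is a function of $X_0,\dots,X_{i\ell}$. Hence
\[E_0^\w\Big[\sum_iH_i\cdot\Ut_i\Big]=E_0^\w\Big[\sum_iH_i\cdot(A_i-\Delta_i)\Big],\]
which tends to $0$ by Proposition \ref{key}. The sum $\sum_i|R_i|$ is negligible by Lemma \ref{blockfacts}(a).

Since $\lambda_j\to0$, Lemma \ref{blockfacts}(d) shows that $\sum_i|\Delta_i|^2\to0$ and that $\sum_iE_0^\w[|U_i|^2]$ is bounded. By the Cauchy--Schwarz inequality, replacing $\Ut_i$ by $U_i$ in the quadratic terms changes the quenched mean of their sum by $o(1)$. Another application of Lemma \ref{blockfacts}(d) finishes the proof.
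\end{proof}

\begin{proof}[Proof of Proposition \ref{centered}]
We apply Lemma \ref{ito} to countably many arrays, starting with those needed for tightness.

Fix a rational $\eta>0$ and a dyadic interval $[a,b]$ with $(b-a)\tr\cD\le\eta^2/2$. Take a smooth $\varphi:\R^d\to[0,1]$ that vanishes for $|x|\le\eta$ and equals $1$ for $|x|\ge2\eta$. For $a\le t\le b$ let $F(t,x)=E[\varphi(x+W(b-t))]$. This function has bounded derivatives of all orders and solves $\partial_tF+\frac12\tr(\cD\nabla^2F)=0$. By Chebyshev's inequality, $F(t,x)\ge1/2$ when $|x|\ge3\eta$.

Let $N_k=\sum_{aK\le i<k}\Ut_i$. Let $\tau$ be the first $k\in[aK,bK]$ with $|N_k|\ge3\eta$, or $bK$ if there is none. Set $Z_k=F(a,0)$ for $k\le aK$ and $Z_k=F((k\wedge\tau)/K,N_{k\wedge\tau})$ for larger $k$. By Taylor's formula, Lemma \ref{ito} applies with
\[(H_i,\Xi_i)=\one\{aK\le i<\tau\}\,\big(\nabla F,\tfrac12\nabla^2F\big)(i/K,N_i).\]
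Here the mixed remainder is bounded using $|y|/K\le|y|^3+K^{-3/2}$. We obtain, $\P$-a.s.,
\[\limsup_jP_0^\w\Big\{\max_{aK\le k\le bK}|N_k|\ge3\eta\Big\}\le2F(a,0)\le C\eta^{-4}(b-a)^2.\]
Sum over the dyadic intervals of length $2^{-r}$ and let $r\to\infty$. This shows that the quenched laws of $\beta_j-\mu_j$ are tight and that their limit points are carried by continuous paths.

To identify the limit, let $\theta:[0,1)\to\mathbb Q^d$ be constant on the half-open dyadic intervals of some fixed length. Put $\theta_i=\theta(i/K)$ and
\[Z_k=\exp\Big\{\sum_{i<k}\Big(\sqrt{-1}\,\theta_i\cdot\Ut_i+\frac{\theta_i^T\cD\theta_i}{2K}\Big)\Big\}.\]
These variables are uniformly bounded. Lemma \ref{ito} applies with $H_i=\sqrt{-1}\,Z_i\theta_i$ and $\Xi_i=-\frac12Z_i\theta_i\theta_i^T$, and gives $E_0^\w[Z_K]\to1$. So the increments of any limit over a dyadic partition have the same joint characteristic function as those of $W$ at rational arguments. This determines the limit.
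\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
If $\Lambda=\infty$, Proposition \ref{infinite} gives \eqref{lil}, and with Markov's inequality it gives (b).

Let $\Lambda<\infty$. For $a\in[1/2,1]$ put $\Theta_af(t)=a^{-1/2}f(at)$. Every $\e\le1$ can be written as $2^{-j}/a$, and then $M_\e=\Theta_aM_{2^{-j}}$ and $\widetilde B_\e=\Theta_a\widetilde B_{2^{-j}}$. The map $(a,f)\mapsto\Theta_af$ is continuous wherever $f$ is a continuous path. Also, $\Theta_a$ preserves the law of every Brownian motion, so $\Theta_a\cC\subset\cC$.

Pass to subsequences along which $a$ converges. Proposition \ref{centered} shows that $\widetilde B_\e$ converges in quenched law to $W$. Proposition \ref{cluster} shows that $M_\e$ is relatively compact as $\e\to0$, with set of limit points $\cC$. Since $B_\e=\widetilde B_\e+M_\e$ and $M_\e$ is nonrandom under $P_0^\w$, (a) follows. Evaluating $M_{1/n}$ at $t=1$ gives \eqref{lil}.
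\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{lil}, (c) and (d) are equivalent. If (d) holds, then $\cC=\{0\}$, so $B_\e$ and $\widetilde B_\e$ converge to $W$ and (a) holds. Clearly (a) implies (b).

Assume (b). Tightness on an event of positive probability gives $R,c>0$ with
\begin{equation}\label{conc}
P_0\{|X_n-nv|\le R\sqrt n\}\ge c\quad\text{for all }n.
\end{equation}
The steps are i.i.d.\ under $P_0$ by \eqref{restart}, which did not use A2. Suppose $u\cdot X_1$ has infinite second moment for some $u$, and let $\chi$ be its characteristic function. Fatou's lemma, applied to the symmetrized variable, gives $n(1-|\chi(s/\sqrt n)|^2)\to\infty$ for $s\ne0$. With $N$ standard normal, dominated convergence yields
\[E_0\big[e^{-(u\cdot(X_n-nv))^2/2n}\big]\le E\big[|\chi(N/\sqrt n)|^n\big]\to0,\]
contradicting \eqref{conc}. So A2 holds, and $v=E_0[X_1]$ by \eqref{conc} and the law of large numbers.

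Theorem \ref{limits}(b) now shows that $\Lambda<\infty$. The set $\cC$ is symmetric and contains an $f$ with $|f(1)|=\sqrt{2\Lambda}$. By Propositions \ref{cluster} and \ref{centered}, the laws of $W(1)+f(1)$ and $W(1)-f(1)$ are almost surely both limit points of the sequence in (b). Hence $\Lambda=0$, which is (d).

Finally, $\|\mathbf V(n)\|/n$ is nonincreasing by Lemma \ref{mono}(a). By Lemma \ref{Lfacts}(b), the right-hand side of \eqref{LV} equals $L(2^{-j}\|\mathbf V(2^j)\|)$. Since $L(e_j)=0$, the lower bound in Lemma \ref{mono}(c) gives \eqref{LV}. Under \eqref{llmom} we have $t_j\log j\to0$. Then $L(t_j)=0$, and the upper bound in Lemma \ref{mono}(c) gives equality.
\end{proof}

\section{Bounds on the variance of the quenched mean}\label{var}

Assume A1 and A2. Let $X$ and $\widetilde X$ be independent walks in a common environment, and let $Y_k=\widetilde X_k-X_k$. Write $\mathrm P$ and $\mathrm E$ for the joint law of $(\w,X,\widetilde X)$ and its expectation. Let $\cH_k$ be generated by $\cG_k$ and both walks up to time $k$. Level $k$ is independent of $\cH_k$, so
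\begin{equation}\label{VY}
V(n)=\sum_{k<n}\mathrm E\big[g(T^{k,X_k}\w)\cdot g(T^{k,\widetilde X_k}\w)\big]=\sum_{k<n}\mathrm E[\phi(Y_k)].
\end{equation}
This identity is taken from \cite{RS,JR}. Given $\cH_k$, each of the centered steps $\xi_k$ and $\tilde\xi_k$ has the law of $\xi_0$. Thus $Y$ is a martingale and $\mathrm E[|Y_n|^2]\le Cn$.

The following discrete version of Tanaka's argument replaces the multiscale analysis of \cite{JR}. It uses no mixing.

\begin{lemma}\label{occupation}
Assume A1, A2, and A4. Then, for all $n\ge1$ and $r\ge1$,
\[\sum_{k<n}\mathrm P\{|Y_k|\le r\}\le Cr\sqrt n.\]
\end{lemma}

\begin{proof}
By A4 there is a unit vector $u$ such that the quenched variance of $u\cdot X_1$ has mean $\kappa>0$. Let $y_k=u\cdot Y_k$ and $\eta_k=y_{k+1}-y_k$. The two steps are independent given $\cH_k$ and $\w$, so $\mathrm E[\eta_k^2\,|\,\cH_k]\ge2\kappa$. For a large constant $R$,
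\[\mathrm E[\eta_k^2;|\eta_k|>R\,|\,\cH_k]\le8E_0[|\xi_0|^2;|\xi_0|>R/2]\le\kappa.\]
Let $F$ be the even convex function with $F(0)=0$ and $F''=\one_{[-r-R,r+R]}$. Then
\[F(y_{k+1})-F(y_k)-F'(y_k)\eta_k\ge\tfrac12\eta_k^2\one\{|\eta_k|\le R\}\one\{|y_k|\le r\}.\]
Take expectations and sum over $k$ to get
\[\frac\kappa2\sum_{k<n}\mathrm P\{|y_k|\le r\}\le\mathrm E[F(y_n)]\le(r+R)\mathrm E[|y_n|]\le Cr\sqrt n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing}]
The function $\phi$ is bounded, and $\sum_{k<n}\mathrm P\{|Y_k|>n\}\le C$ by Chebyshev's inequality. By Lemma \ref{occupation}, the expected number of $k<n$ with $|Y_k|\notin(n^{1/4},n]$ is $O(n^{3/4})$. For $n^{1/4}<|x|\le n$ we have $\log\log|x|\sim\log\log n$, uniformly. So \eqref{VY} shows that all limit points of $V(n)\log\log n/n$ lie between
\begin{equation}\label{between}
\liminf_{|x|\to\infty}\phi(x)\log\log|x|\quad\text{and}\quad\limsup_{|x|\to\infty}\phi(x)\log\log|x|.
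\end{equation}
Part (a) now follows from Theorem \ref{main}.

The definition of $\psi$ gives $|\phi(x)|\le\psi(x)\E[|g|^2]$, so (a) implies the sufficiency in (b). A2 is necessary by Theorem \ref{main}. If A4 fails, then \eqref{restart} and induction show that the walk is deterministic under $P_0^\w$ for $\P$-a.e.\ $\w$. In that case $m_n=X_n-nv$, and Theorem \ref{main}(c) fails by the central limit theorem.

For (c), let
\[C_\gamma(x)=\Big(1+\frac2{\pi\gamma}\log\big(1+\log(1+|x|^2)\big)\Big)^{-1}.\]
Since $\log(1+s)$ is a Bernstein function, $C_\gamma$ is a completely monotone function of $|x|^2$. It is therefore a mixture of the positive definite functions $e^{-t|x|^2}$. Being smooth, it is the covariance of a continuous stationary centered Gaussian field on $\R^d$. Let $\sigma_{n,\cdot}$, $n\ge0$, be the signs of independent copies of this field. By the arcsine formula, for $s,s'\in\{\pm1\}$,
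\[\P\{\sigma_{0,0}=s,\,\sigma_{0,x}=s'\}=\tfrac14\big(1+ss'\tfrac2\pi\arcsin C_\gamma(x)\big).\]
With $z^1$ denoting the first coordinate of $z$, set
\[\w_{n,x}=\frac1{2d}\sum_{z\in\Z^d,\,|z|=1}\big(1+\tfrac12\sigma_{n,x}z^1\big)\delta_z.\]
Then A1, A2, and A4 hold, $\psi(x)=\frac2\pi\arcsin C_\gamma(x)\sim\gamma/\log\log|x|$, and $\phi=\psi/(4d^2)$. The vector $m_n$ lies on the first axis, so $\|\mathbf V(n)\|=V(n)$. By \eqref{between} and the equality in \eqref{LV}, $\Lambda=\gamma/(4d^2)>0$.
\end{proof}

\begin{example}\label{trunc}
Under A2 alone, $V(n)=o(n/\log\log n)$ is not necessary. Take integers $R_i\ge3$, $i\ge1$, with $2^{-i}\log\log R_i\to\infty$. Build each level on $\Z$ as follows. With probability $2^{-i}R_i^{-8}$, cut $\Z$ into intervals of length $R_i$ with a uniform offset, give the intervals independent fair signs, and let $\w_{n,x}$ be uniform on $\{\sigma R_i^4-1,\sigma R_i^4+1\}$, where $\sigma$ is the sign at $x$. With the remaining probability, use simple random walk steps everywhere.

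Then A1, A2, and A4 hold, $v=0$, and $\phi(x)=\sum_i2^{-i}(1-|x|/R_i)_+$. By \eqref{VY}, $V(R_i)/R_i\ge2^{-i}(1-CR_i^{-1/2})$. So the right-hand side of \eqref{LV} is infinite.

Now truncate the steps at $\sqrt n$, where $n=2^j$. The truncated drift is odd in $\sigma$ and vanishes unless $R_i^4\le\sqrt n+1$. Its covariance function is thus bounded by $\cD$ and vanishes for $|x|>2n^{1/8}$. Identity \eqref{VY} for the truncated drift and Lemma \ref{occupation} give $\Sigma_j\le Cn^{-3/8}$. Hence $\Lambda=0$ and the quenched invariance principle holds.
\end{example}

\begin{proof}[Proof of Theorem \ref{oned}]
Here $\cD$ is a number, and A4 gives $|\phi|\le\phi(0)<\cD$. The martingale $Z_k=Y_k/2$ has steps in $\{-1,0,1\}$. Computing its conditional variance shows that from $y$ it moves to each neighbor with probability $(\cD-\phi(2y))/4$. In particular, $|Z_n|\le n$ and $cn\le\mathrm E[Z_n^2]\le Cn$.

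Define
\[w(y)=\frac{\phi(2y)}{\cD-\phi(2y)}=\frac{\phi(2y)}\cD+\frac{\phi(2y)^2}{\cD(\cD-\phi(2y))}
\quad\text{and}\quad F(y)=\sum_{x,x'=1}^{|y|}w(x-x').\]
Then $F(y+1)+F(y-1)-2F(y)=2w(y)$ for all $y\in\Z$, so \eqref{VY} gives $V(n)=2\mathrm E[F(Z_n)]$. The double sums of $\phi(2x-2x')$ are nonnegative because $\phi$ is positive definite. Hence, for $y\ne0$, $F(y)$ lies between two positive constant multiples of $y^2a(|y|)$. It follows that
\begin{equation}\label{sandwich}
c\min_{1\le r\le n}a(r)\le\frac{V(n)}n\le C\sup_{r>n^{1/4}}a(r)+Cn^{-1/2}.
\end{equation}
The upper bound shows that \eqref{fejer} implies $V(n)=o(n/\log\log n)$.

For the converse, note that $\phi+\phi^2$ is positive definite. So $r\sqrt{a(r)}$ is the $L^2$ norm of a sum of $r$ consecutive terms of a stationary sequence, and is subadditive in $r$. This gives $\sqrt{a(R)}\le\sqrt{a(r)}+Cr/R$ for $r\le R$. Taking $n=[\sqrt R]$ in the lower bound of \eqref{sandwich} yields $a(R)\le CV(n)/n+C/R$. Thus \eqref{fejer} is equivalent to $V(n)=o(n/\log\log n)$, and Theorem \ref{main} applies.
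\end{proof}

\end{document}
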